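\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\C{\mathcal{C}}
\def\P{\mathcal{P}}
\DeclareMathOperator{\Pref}{Pref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{Finite generation theorem for centralizers of four-word languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Conway's problem for languages of four words. If $X$ consists of at most four non-empty words, the largest language commuting with $X$ has the form $X^*F\cup FX^*$ with $F$ finite. It is therefore a finitely generated monoid and a regular language, and membership in it is decidable uniformly in $X$.
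\end{abstract}

\section{Introduction}

The commutation equation $XZ=ZX$ is one of the basic equations on languages. For a given $X$ it has a largest solution $\C(X)$, called the centralizer of $X$. Conway \cite{Co} asked in 1971 whether the centralizer of a regular language is regular.

For very small languages the answer is positive. The case of two words was solved in \cite{CKO} and that of three words in \cite{KP}. In fact $\C(X)=X^*$ for every set of two or three non-empty words which are not all powers of one word \cite{KLP1}. The answer is also positive for regular codes, and finite codes have finitely generated centralizers \cite{KLP2}. Further results, which apply to many sets of four words, rely on a word of $X$ that can be told apart from the others by looking at prefixes \cite{MS,Sa}.

In general the answer is negative: Kunc \cite{Ku} constructed a finite language whose centralizer is not recursively enumerable. One may then ask how many words are needed for regularity to fail. Four is the first cardinality at which the description in \cite{KLP1} breaks down. To our knowledge, it has remained open whether every language of four words has a regular centralizer.

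In this paper we prove that it does, and that the centralizer is even finitely generated (Theorem \ref{main}). The proof uses a criterion valid for all finite languages (Theorem \ref{crit}), together with a description of the ways in which this criterion can fail for four words.

\section{Preliminaries and notations}

We refer to \cite{Lo} for the elementary facts on words. Let $A$ be a finite alphabet and $\varepsilon$ the empty word. We write $g\preceq h$ if $g$ is a prefix of the finite or infinite word $h$, and $g^{-1}h$ for what remains of $h$. Two words are \emph{prefix-comparable} if one is a prefix of the other; \emph{suffix-comparable} is defined likewise. The set of prefixes of the words of $L$ is $\Pref(L)$. The \emph{root} of a non-empty word is the primitive word of which it is a power.

A primitive word $\rho$ occurs in $\rho^\omega$ only after prefixes belonging to $\rho^*$. By the theorem of Fine and Wilf, a word of length at least $i+j$ with periods $i$ and $j$ has period $\gcd(i,j)$. In particular, if $g^\omega$ and $h^\omega$ agree on $|g|+|h|$ letters, then $g$ and $h$ have the same root.

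Throughout, $X\subset A^+$ is finite and non-empty, $\ell$ is the maximal length of its words, and $\P=\Pref(X^*)$.

\bigskip
\noindent{\bf $\bullet$ Centralizers}
\medskip

The centralizer $\C=\C(X)$ is the union of all $Z\subset A^*$ with $XZ=ZX$. It is a monoid containing $X$, and $X^k\C=\C X^k$ for all $k$. Taking $k$ large shows that each word of $\C$ is a prefix of a word of $X^*$, and also a suffix of such a word. Taking centralizers commutes with reversal.

\bigskip
\noindent{\bf $\bullet$ Covers and anchors}
\medskip

A \emph{cover} of a word $t$ is a sequence $(x_1,\dots,x_n)$ of words of $X$ with $t\preceq x_1\cdots x_n$. Its \emph{cuts} are those products $x_1\cdots x_i$ $(0\le i\le n)$ which are prefixes of $t$.

\begin{definition}
A word $w\in X^*$ \emph{anchors} $t$ if every cover of $wt$ has a cut in $wX^*$. A word $t\in\P$ is \emph{loose} if no word of $X$ anchors it.
\end{definition}

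If one cut of a cover belongs to $wX^*$, so do all the longer ones. If $w$ anchors $t$, it anchors every word having $t$ as a prefix.

\bigskip
\noindent{\bf $\bullet$ Marked pairs}
\medskip

A pair $K$ of non-empty words is \emph{marked} if their first letters differ, and \emph{bimarked} if their last letters differ as well. A marked pair has the following properties.
\begin{enumerate}
\item[(M1)] If $m,m'\in K^*$ and $m\preceq m'$, the factorization of $m$ over $K$ is an initial part of that of $m'$.
\item[(M2)] If $\sigma\alpha,\sigma\beta\in\Pref(K^*)$ for two distinct letters $\alpha,\beta$, then $\sigma\in K^*$.
\item[(M3)] If $K$ is bimarked and $m,em\in K^*$, then $e\in K^*$.
\end{enumerate}
The first two hold because a word of $K$ is determined by its first letter. The third follows from the reversal of (M1).

We shall need the following theorem. It originates in \cite{LS}; see \cite{BL} and \cite[Theorem 1]{HRS}.

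\begin{thm}\label{LS}
Let $K$ be a pair of non-commuting words. Suppose that $\theta\in K^+$ is primitive as a word over the alphabet $K$, but not as a word over $A$. Then one of the two elements of $K$ occurs exactly once in the factorization of $\theta$.
\end{thm}

\section{Main theorems}

\begin{thm}\label{main}
If $X$ has at most four words, there is a finite set $F$ such that
\begin{equation}\label{form}
\C(X)=X^*F\cup FX^*.
\end{equation}
In particular $\C(X)=(X\cup F)^*$ is finitely generated and regular.
\end{thm}

A language which is empty or contains $\varepsilon$ has centralizer $A^*$. So the centralizer of every language of at most four words is finitely generated.

\begin{example}
Let $X=\{00,\,0001,\,1,\,1000\}$. This is not a code, since $1000\cdot0001=1\cdot(00)^3\cdot1$. Each of its words is prefix-comparable with another one, and suffix-comparable with another one. One checks directly that $\{00,000,1\}^*$ commutes with $X$. This monoid is the centralizer, since $z\in\C$ implies $1z1\in\P$, and $101$ is not a factor of a word of $\P$. Thus $\C\ne X^*$.
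\end{example}

The next statement holds for any number of words.

\begin{thm}\label{crit}
If $X$ has only finitely many loose words, then $\C(X)=X^*F$ for some finite set $F$.
\end{thm}

\begin{rmk}\label{sing}
A word of $X$ which is prefix-comparable with no other word of $X$ anchors every word, so Theorem \ref{crit} applies. Such words are called singular. The idea of multiplying by them comes from earlier work \cite{KLP2,MS,Sa}, and we claim no novelty for this case. Anchors differ in that they may depend on the word being multiplied, and need not be cuts themselves.
\end{rmk}

\begin{rmk}
Theorem \ref{crit} does not apply to all sets of four words. For $X=\{0,1010\}\{\varepsilon,01\}$, all long prefixes of $(01)^\omega$ are loose.
\end{rmk}

In contrast with Kunc's example, Theorem \ref{main} gives the following.

\begin{cor}\label{dec}
There is an algorithm which, given a language $X$ of at most four words and a word $z$, decides whether $z\in\C(X)$.
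\end{cor}

\section{Proofs}

The first four lemmas make no assumption on the number of words of $X$.

\begin{lem}\label{trans}
If $w$ anchors $t$ and $x$ anchors $wt$, then $xw$ anchors $t$.
\end{lem}

\begin{proof}
A cover $(x_1,\dots,x_n)$ of $xwt$ has a cut $x_1\cdots x_i=xm$ with $m\in X^*$. Replace its first $i$ terms by a factorization of $m$. This gives a cover of $wt$, whose longest cut has the form $mx_{i+1}\cdots x_j$ with $j\ge i$ and belongs to $wX^*$. So the cut $x_1\cdots x_j$ belongs to $xwX^*$.
\end{proof}

\begin{lem}\label{red}
There exist an integer $N$ and a finite set $F\subset\C$ with the following property. If $z=z_0z_1\in\C$, where $|z_1|=N\ell$ and no word of $X^*z_0$ is loose, then $z\in X^*F$.
\end{lem}

\begin{proof}
Call a set $R$ of words of length less than $\ell$ \emph{absorbing} if, for some $k$,
\[
Ry\cap\C\ne\emptyset\qquad\text{for all }y\in X^k.
\]
Since $\C X\subset\C$, this then holds for every larger $k$. There are finitely many sets $R$, so one value $k=N$ serves for all the absorbing ones. Let $F$ be the set of words of $\C$ of length less than $(N+1)\ell$.

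Let $z$ be as in the statement. We have $X^*z_0\subset\P$, so repeated use of Lemma \ref{trans} gives $w\in X^N$ which anchors $z_0$. Since $wz\in X^N\C=\C X^N$ and $|z_1|=N\ell$, we can write
\[
z=ty,\qquad y\in X^N,\qquad z_0\preceq t,\qquad wt\in\C.
\]
We claim that $R=\{r:\ |r|<\ell,\ t\in X^*r\}$ is absorbing.

Let $k>|wt|$ and $y_1,\dots,y_k\in X$. Starting from $c_0=wt$, use $\C X=X\C$ to choose $x_i\in X$ and $c_i\in\C$ with $c_{i-1}y_i=x_ic_i$. Then
\[
wt\,y_1\cdots y_i=x_1\cdots x_i\,c_i\qquad(0\le i\le k),
\]
and $(x_1,\dots,x_k)$ is a cover of $wt$. As $w$ anchors $t$, its longest cut is $x_1\cdots x_i=wm$ with $m\in X^*$ and $i<k$. Hence $t=mr$ with $r\in R$, and $ry_1\cdots y_i=c_i\in\C$. It follows that $ry_1\cdots y_k\in\C$, which proves the claim.

By the choice of $N$, there is $r\in R$ with $ry\in\C$. Then $ry\in F$ and $z\in X^*ry$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{crit}.} Lemma \ref{red} applies to all sufficiently long words of $\C$. Add the remaining ones to $F$. \hfill$\Box$

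\begin{lem}\label{per}
If $\gamma\in X^+$, only finitely many prefixes of $\gamma^\omega$ are loose.
\end{lem}

\begin{proof}
Let $I$ be the set of lengths of those prefixes of $\gamma^\omega$ which belong to $X^*$. Since $I+|\gamma|\subset I$, the implication $i+|\gamma|\in I\Rightarrow i\in I$ holds for all large $i$. Write $\gamma=\gamma'x$ with $\gamma'\in X^*$ and $x\in X$, and let $t$ be a long prefix of $\gamma^\omega$. The longest cut of a cover of $xt$ is $xt'$ with $|t'|>|t|-\ell$. The prefix $\gamma t'=\gamma'(xt')$ of $\gamma^\omega$ belongs to $X^*$. Hence $t'\in X^*$, and $x$ anchors $t$.
\end{proof}

\begin{lem}\label{zone}
Let $K$ be a marked pair, and let $e\in\P$ be a non-empty word with root $\rho$. Suppose that each word of $X$ belongs to $K^+$ or has a prefix in $K^+e$. Let $t$ be a sufficiently long word such that $e\preceq t$ and $e^{-1}t,\ t,\ et\in\P$. Denote by $\sigma=e\pi$ the longest common prefix of $t$ and $e^\omega$.
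\begin{enumerate}
\item[(1)] If $\sigma$ has no prefix in $K^+e$ and $\sigma\ne t$, then $\pi,e\pi\in K^*$.
\item[(2)] If $\sigma$ has no prefix in $K^+e$ and $\sigma=t$, then $t\in\Pref(K^*)$, and $m,e^im\in K^*$ for some word $m$ and some $i\ge1$.
\item[(3)] If $K$ is bimarked and $e\notin K^*$, then $\rho^+\cap K^+$ is non-empty, and its shortest element $\theta$ satisfies $\theta e\preceq t$.
\end{enumerate}
\end{lem}

\begin{proof}
The product of any cover belongs to $K^*$ or has a prefix $me$ with $m\in K^+$. For a cover of $e$, the second alternative gives $e\preceq me$, so $e\preceq m^\omega$. In both cases $e\in\Pref(K^*)$, and hence $K^+e\subset\Pref(K^*)$. Applying the same alternative to a cover of $\xi\alpha$, where $\alpha$ is a letter, we get
\begin{equation}\label{read}
\xi\alpha\in\P\text{ and $\xi$ has no prefix in }K^+e
\quad\Longrightarrow\quad \xi\alpha\in\Pref(K^*).
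\end{equation}

(1) Let $\alpha$ and $\beta$ be the letters following $\sigma$ in $t$ and in $e^\omega$. They are distinct, and
\[
\pi\alpha\preceq e^{-1}t,\qquad \pi\beta\preceq\sigma,\qquad
\sigma\alpha\preceq t,\qquad \sigma\beta\preceq e\sigma\preceq et.
\]
By (\ref{read}), the four words $\pi\alpha,\pi\beta,\sigma\alpha,\sigma\beta$ belong to $\Pref(K^*)$. Now use (M2).

(2) By (\ref{read}), $t\in\Pref(K^*)$. As $t$ is long, two of its prefixes in $K^*$ have lengths congruent modulo $|e|$. They are prefixes of $e^\omega$, so they have the form $m$ and $e^im$.

(3) If $me\preceq\sigma$ with $m\in K^+$, then $m\in\rho^+$ and $\theta e\preceq me\preceq t$. Otherwise (1) and (M3) show that $\sigma=t$. Then (2) and (M3) show that $\theta$ exists, and $\theta e\preceq t$ because $t$ is a long prefix of $\rho^\omega$.
\end{proof}

The next lemma is a special case of the known solution of $x^jy^k=z^n$; see \cite[Theorem 2]{HRS}. We include the short proof for the form that we need.

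\begin{lem}\label{models}
Let $\{x,y\}$ be bimarked and $x^jy=\eta^n$, where $j\ge0$, $n\ge2$ and $\eta$ is primitive. There is a bimarked pair $K=\{a,b\}$ for which one of the following holds:
\[
\begin{array}{llll}
{\rm(a)}& x=a, & y=b^n, & \eta=b;\\
{\rm(b)}& x=(ab)^ia, & y=(ba)^{i'}b, & \eta=ab\quad(i,i'\ge0);\\
{\rm(c)}& x=a, & y=(ba^j)^{n-1}b, & \eta=a^jb\quad(j\ge2);\\
{\rm(d)}& x=(ab)^ia, & y=ba\,x^{j-2}ab\,\eta^{n-2}, & \eta=x^{j-1}ab\quad(i\ge1,\ j\ge2).
\end{array}
\]
\end{lem}

\begin{proof}
For $j=0$ we have (a). For $j=1$, cut $\eta=ab$ where $x$ ends; this gives (b). Let $j\ge2$, so that $x^j\ne\eta$. If $|x^j|<|\eta|$, write $\eta=x^jb$ to get (c).

If $|x^j|>|\eta|$, then $|x^j|<|\eta|+|x|$ by the theorem of Fine and Wilf, since $x$ and $y$ do not commute. Thus $\eta=x^{j-1}g$, $x=gf$ and $fy=\eta^{n-1}$, with $f,g$ non-empty. Then $f\preceq x$, say $x=fg'$. The equation $gf=fg'$ gives $g=ab$, $g'=ba$ and $f=(ab)^{i-1}a$ for some words $a,b$ and some $i\ge1$. This is (d).

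In all cases $a$ and $b$ are non-empty, since $x$ and $y$ do not commute. The word $x$ begins and ends with $a$, and $y$ begins and ends with $b$, so $K$ is bimarked.
\end{proof}

\bigskip
From now on we suppose that Theorem \ref{main} is false. We take a counterexample $X$, over any alphabet, for which $\sum_{x\in X}|x|$ is minimal. Its reversal is also a minimal counterexample. By Theorem \ref{crit}, both have infinitely many loose words.

\begin{lem}\label{shape}
(1) Grouping the words of $X$ by first letter gives two pairs of prefix-comparable words. Grouping them by last letter gives two pairs of suffix-comparable words.

(2) We can write $X=\{u,up,v,vq\}$, where $B=\{u,v\}$ is marked, $p\preceq q$, and $p,q\in\P\setminus X^*$. For each loose word $t$ with $|t|\ge\ell$ and each $e\in\{p,q\}$, we have $e\preceq t$ and $e^{-1}t,\ et\in\P$.
\end{lem}

\begin{proof}
(1) We begin with a variant of the reduction to branching languages in \cite{KLP1}. Suppose that all words of $X$ end with the letter $\alpha$. If $X\subset\alpha^+$, then $\C=\alpha^*$, which has the form (\ref{form}). Otherwise, cut the words of $X$ after each $\alpha$. The pieces form a finite prefix code $P$, and one of them has length at least two. A non-empty word of $\C$ ends with $\alpha$ and belongs to $\P$, so $\C\subset P^*$. Hence $\C$ is also the centralizer of $X$ in the free monoid $P^*$. Taking $P$ as a new alphabet gives a shorter counterexample, which is impossible.

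So there are at least two last letters and, by reversal, at least two first letters. By Remark \ref{sing} and its reversal, every word of $X$ is prefix-comparable with another one and suffix-comparable with another one. Since $X$ has at most four words, (1) follows.

(2) By (1), $X=\{u,up,v,vq\}$ with $\{u,v\}$ marked and $0<|p|\le|q|$. Let $t$ be loose with $|t|\ge\ell$, and let $(c,e)$ be $(u,p)$ or $(v,q)$. Some cover of $ct$ has no cut in $cX^*$. Its first term must be $ce$. Hence $e\preceq t$, $e^{-1}t\in\P$ and $e\notin X^*$. Some cover of $cet$ has no cut in $ceX^*$. Its first term must be $c$, so $et\in\P$. Finally, $p$ and $q$ are both prefixes of $t$, so they belong to $\P$ and $p\preceq q$.
\end{proof}

Let $\delta$ be the root of $p$. Lemma \ref{zone} applies with $(K,e)=(B,p)$ to every sufficiently long loose word.

\begin{prp}\label{nopower}
No power of $\delta$ belongs to $B^+$.
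\end{prp}

\begin{proof}
Suppose that $\delta^n\in B^+$, with $n$ minimal. Since $p\notin X^*$, we have $n\ge2$. The last $B$-factor of $\delta^n$ ends with the same letter as $up$. These two words form one of the suffix-comparable pairs of Lemma \ref{shape}(1). Therefore
\begin{equation}\label{pairs}
\begin{array}{c}
B\text{ is bimarked, and each of }up,\ vq\\
\text{is suffix-comparable with a word of }B.
\end{array}
\end{equation}

By the minimality of $n$, the word $\delta^n$ is primitive over $B$. By Theorem \ref{LS}, it is conjugate over $B$ to $x^jy$, where $\{x,y\}=B$ and $j\ge0$. Then $x^jy=\eta^n$ with $\eta$ primitive. Let $K=\{a,b\}$ be given by Lemma \ref{models}. The words $\delta^n$ and $\eta^n$ are conjugate over $K$, so $\delta$ belongs to $K^+$ and is conjugate to $\eta$ over $K$. In particular $u,v,up\in K^+$.

We shall show that $X\subset K^+$, and then that $\C=X^*$.

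\medskip
\noindent\textsl{Step 1: $q\in K^*$.}

Suppose not. Let $\rho$ be the root of $q$; then $\rho\notin K^*$, so $\rho\ne\delta$. Let $t$ be a long loose word. Apply Lemma \ref{zone}(3) to $(B,p)$ and to $(K,q)$. We obtain $\delta^np\preceq t$ and $\theta q\preceq t$, where $\theta$ is the shortest word of $\rho^+\cap K^+$. The word $\theta$ is primitive over $K$, but not over $A$.

The words $\delta^\omega$ and $\rho^\omega$ agree on fewer than $|\delta|+|\rho|\le|\theta q|$ letters. So their longest common prefix $\sigma$ is also the longest common prefix of $\delta^\omega$ and $t$, and
\begin{equation}\label{sigma}
\delta^np\preceq\sigma\ne t,\qquad |\sigma|<|\delta|+|q|.
\end{equation}

\textsl{Cases} (b), (c), (d). By Theorem \ref{LS}, one of $a,b$ occurs exactly once in $\theta$. In these cases it also occurs in $\delta$. By (M1), $\delta^2$ is a prefix of $\theta^\omega$ over $K$. Comparing corresponding occurrences in the two copies of $\delta$, we see that the $K$-length of $\theta$ divides that of $\delta$. So $\delta$ is a power of $\theta$, contrary to its primitivity over $A$.

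\textsl{Case} (a), \textsl{with $u=\delta^n$.} Both $u$ and $up$ are powers of $\delta$, whereas $v$ and $vq$ do not begin with the first letter of $\delta$. In a cover of $t$, the initial terms from $\{u,up\}$ can neither go beyond $\sigma$ nor stop before its end. So $\sigma$ is a cut, and $\sigma\in X^*$. For the same reason $u\sigma$ is a cut of every cover of $ut$. Thus $u$ anchors $t$, a contradiction.

\textsl{Case} (a), \textsl{with $v=\delta^n$.} As $q\preceq t$, the word $vq$ agrees with $\delta^\omega$ on $n|\delta|+\min(|q|,|\sigma|)$ letters. By (\ref{sigma}) this is more than $|\sigma|$. Hence, in a cover of $t$ or of $p^{-1}t$, the first term different from $v$ is not $vq$. That term begins with $u$, so it starts exactly where the word leaves $\delta^\omega$. Consequently $\sigma$ and $p^{-1}\sigma$ belong to $v^*$. Then $p\in v^*$, again a contradiction.

\medskip
We now have $X\subset K^+$. In the next step $a$ and $b$ are regarded as letters, and lengths are measured over $K$.

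\medskip
\noindent\textsl{Step 2: Let $fg\in B$ with $f,g\in K^+$, and suppose that $m,mf\in X^*$. Then $g$ is prefix-comparable with the word of $B$ that has the same first letter.}

In case (a), $g$ is a power of $b$. In case (b), $g$, $x$ and $y$ are all alternating words. In case (c), either $g$ begins with $a=x$, or $g=(ba^j)^kb\preceq y$. The assertion is clear in these cases.

In case (d), put $y_0=ba\,x^{j-2}ab$. This is a suffix of $\eta$ and of $y$. Both $x$ and $y_0$ are factors of $\eta$, and $up,vq$ are longer than $\eta$. So by (\ref{pairs}), \emph{every word of $X^+$ ends with $x$ or with $y_0$}. Note that $x$ ends with $ba$ and $y_0$ ends with $aab$.

Divide words into \emph{blocks} by cutting between any two equal consecutive letters. The word $x$ is a single block. The blocks of $y$ are
\[
ba,\ G,\ abx,\ G,\ \dots,\ abx,\ G,\ ab,
\]
where $G$ stands for $j-2$ blocks equal to $x$, and $abx=xba$ occurs $n-2$ times. Since $bb$ occurs in neither $x$ nor $y$, there are three possibilities.

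\textsl{$f$ ends with $a$ and $g$ begins with $a$.} Then $fg=y$, and $g$ starts at the beginning of a block. So $x\preceq g$ or $g=ab\preceq x$.

\textsl{$f$ ends with $a$ and $g$ begins with $b$.} Then $mf$ ends with $x$, so its last block has length at least $|x|$. If $fg=x$, that block is $f$ or $abf$. Hence $|f|\ge|x|-2$ and $g=ba\preceq y$. If $fg=y$, then $f$ ends strictly inside a block other than the first one, after at least $|x|$ letters of this block. The block must be $xba$, and $g=y_0\eta^k\preceq y$ for some $k$.

\textsl{$f$ ends with $b$ and $g$ begins with $a$.} If $fg=x$, then $g\preceq x$. Let $fg=y$. The word $mf$ ends with $y_0$, hence with $aab$. Since $m$ is empty or ends with $ba$ or $ab$, we have $f\ne b$. So $f$ ends two letters into a block equal to $abx$ or to $x$. In the first case $x\preceq g$.

The second case cannot occur. Indeed, the block would belong to a group $G$, and the $j-2$ preceding blocks of $my$ would all equal $x$, because $mf$ ends with $y_0$. One of them is the block just before $G$. This is either $abx$, or the block of $my$ containing the initial $ba$ of $y$. The latter equals $ba$ or ends with $xba$. None of these blocks equals $x$.

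\medskip
\noindent\textsl{Step 3: $\C=X^*$.}

Every non-empty $\xi\in\P$ can be written as $mr$, with $m\in X^*$ and $r$ a non-empty prefix of $u$ or $v$. To see this, first write $\xi=mr$ with $r$ a non-empty prefix of a word of $X$. If $r$ is not a prefix of $u$ or $v$, then $r=cr'$, where $c\in B$ and $r'$ is a non-empty prefix of $p$ or $q$. Since $r'\in\P$, induction on the length applies.

Suppose that $z\in\C\setminus X^*$. Let $\alpha_1,\alpha_2\in A$ be the first letters of the two words of $B$. Since $zu,zv\in\C$, both $z\alpha_1$ and $z\alpha_2$ belong to $\P\subset\Pref(K^*)$. So $z\in K^*$ by (M2). By the preceding paragraph,
\[
z=m_1r_1=m_2r_2,\qquad m_i\in X^*,\qquad r_i\alpha_i\preceq c_i\in B.
\]
The words $r_i$ are non-empty, and they belong to $K^+$ by (M1). They are distinct, because $B$ is marked and $\alpha_1\ne\alpha_2$. We may assume that $r_1=fr_2$ with $f$ non-empty. Then $m_2=m_1f$ and $c_1=fg$ with $f,g\in K^+$. Now $r_2\alpha_1\preceq g$ and $r_2\alpha_2\preceq c_2$. So $g$ and $c_2$ have the same first letter and are not prefix-comparable, contrary to Step 2.

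Thus (\ref{form}) holds with $F=\{\varepsilon\}$, which contradicts the choice of $X$.
\end{proof}

\begin{prp}\label{loose}
(1) Every sufficiently long loose word is a prefix of $\delta^\omega$.

(2) The words $u$ and $v$ end with the same letter, and both are factors of $\delta^\omega$.
\end{prp}

\begin{proof}
By Proposition \ref{nopower}, the word $\delta^\omega=p^\omega$ has no prefix in $B^+p$.

(1) Let $t$ be a long loose word which is not a prefix of $p^\omega$, and let $p\pi$ be their longest common prefix. Lemma \ref{zone}(1) gives $\pi,p\pi\in B^*$. We show that $up$ anchors $t$.

It suffices to consider a cover of $upt$ with first term $u$. Its remaining terms cover $pt$, which begins with $p^2\pi$. Let $m$ be the product of the longest initial sequence of these remaining terms which lie in $B$. If there is no further term, then $p\pi\preceq m$.

Otherwise the next term begins with $cp$ for some $c\in B$. The word $mcp$ is not a prefix of $p^\omega$, so it is longer than $p^2\pi$. Hence $p\pi$ is a proper prefix of $mc$, and $p\pi\preceq m$ by (M1).

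In both cases, (M1) shows that $u\cdot p\pi=up\cdot\pi$ is a cut. It belongs to $upX^*$, so $t$ is not loose. This is a contradiction.

(2) There are arbitrarily long loose words, so we can use (1) and Lemma \ref{zone}(2). We get $m,p^im\in B^*$ for some $m$ and some $i\ge1$. By (M3) and Proposition \ref{nopower}, $B$ is not bimarked. We also get that all prefixes of $\delta^\omega$ belong to $\Pref(B^*)$. Hence $\delta^\omega$ is an infinite product of $u$ and $v$. Both of them occur in it, because neither is a power of $\delta$.
\end{proof}

It remains to compare this proposition with its reversal.

\bigskip
\noindent\textbf{Proof of Theorem \ref{main}.}
By Proposition \ref{loose}(2), the two suffix-comparable pairs of $X$ are
\[
\{u,v\}=\{f,sf\},\qquad \{up,vq\}=\{g,s'g\},
\]
for some non-empty words $f,g,s,s'$. Let $d$ be the shorter of $s$ and $s'$; if their lengths are equal they coincide, by the reversal of Lemma \ref{shape}(2). In the reversal of $X$, the reversals of $f,g$ play the role of $u,v$, and the reversal of $d$ plays the role of $p$.

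The reversal of Proposition \ref{loose}(2) shows that $f$ and $g$ begin with the same letter $\alpha$. Hence $sf$ and $s'g$ both begin with another letter $\beta$, and $sf\preceq s'g$ because $sf\in B$. Whether $d=s$ or $d=s'$, it follows that $d\alpha\preceq sf$. So $|d|$ is not a period of $sf$. But $sf$ is a factor of $\delta^\omega$. Therefore
\begin{equation}\label{ndiv}
|\delta|\ \text{ does not divide }\ |d|.
\end{equation}

Let $F\subset\C$ be the union of the finite sets given by Lemma \ref{red} and by its reversal. The set $\C\setminus(X^*F\cup FX^*)$ is infinite, since otherwise we could enlarge $F$ to obtain (\ref{form}). Take a long word $z$ in this set.

By Lemma \ref{red}, deleting a suffix of fixed length from $z$ leaves a suffix of a loose word. By Proposition \ref{loose}(1), this is a factor of $\delta^\omega$. Symmetrically, deleting a prefix of fixed length from $z$ leaves a factor of $d^\omega$. Thus $\delta^\omega$ has arbitrarily long factors of period $|d|$. Since $\delta$ is primitive, the theorem of Fine and Wilf shows that $|\delta|$ divides $|d|$. This contradicts (\ref{ndiv}), so there is no counterexample.

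The last assertion of the theorem follows because $\C$ is a monoid containing $X\cup F$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Corollary \ref{dec}.}
We may assume that $X$ is non-empty and that $\varepsilon\notin X$. Non-membership is semidecidable, as is known from \cite{KP}. Indeed, put $Z_0=A^*$ and
\[
Z_{k+1}=\{w\in Z_k:\ wX\subset XZ_k,\ Xw\subset Z_kX\}.
\]
These sets are uniformly decidable, and they contain $\C$. As $X$ is finite, their intersection commutes with $X$, so it equals $\C$.

Membership is semidecidable by Theorem \ref{main}. Enumerate the finite sets $F$, and test whether the regular language $X^*F\cup FX^*$ contains $z$ and commutes with $X$. Running the two procedures in parallel decides the question. \hfill$\Box$

\end{document}
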